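\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

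\begin{abstract}
The density polynomial Hales--Jewett conjecture of Bergelson predicts that events of probability at least $\delta$, indexed by polynomial words, must intersect along a polynomial line. We prove this, in every degree and over every alphabet, for events of bounded Fourier algebra norm in a compact abelian group and for Gaussian events of bounded dimension. We deduce that the $\mathrm{IP}_r^*$ polynomial Szemer\'edi theorem holds along arbitrary VIP systems in every tower of affine and isometric extensions, and in particular for all algebraic actions of countable abelian groups. The conjecture for general events is not resolved.
\end{abstract}

\title[Polynomial lines in affine systems]{The density polynomial Hales--Jewett problem for affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:INT}

A recurring task in Ramsey theory is to decide whether a pattern which appears in some class of every finite colouring must appear in every dense set. We study this for the patterns in the polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{BL99}, which we call \emph{lines of degree $d$} (see Section \ref{sec:INT:lines}).

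The density statement was conjectured by Bergelson \cite[p.~56]{Ber96}. For $d=1$ it is a theorem of Furstenberg and Katznelson \cite{FK91}. It can be phrased as follows: if an event of probability at least $\delta$ is attached to each word in a large enough cube $W_n$, then the events along some line have a common point. We do not prove it for all events. We prove it, for all degrees and alphabets, for two kinds of events which are standard sources of counterexamples to density theorems: those defined by characters of an abelian group, and those defined by Gaussian vectors.

For a function $f$ on a compact abelian group, write $\norm{f}_A=\sum_\chi|\hat f(\chi)|$.

\begin{main}\label{thm:A}
For any $k\geq2$ and $\delta\in(0,1]$ there is $c(k,\delta)>0$, with $c(2,\delta)=\delta^2$, such that the following holds. For any $d\in\NN$ and $M,\e>0$ there exists $n$ such that, whenever $\Omega$ is a compact abelian group and $f_u\colon\Omega\to[0,1]$, $u\in W_n$, satisfy $\int f_u\geq\delta$ and $\norm{f_u}_A\leq M$, there is a line $\ell$ of degree $d$ with
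$$\int_\Omega f_{\ell(1)}f_{\ell(2)}\cdots f_{\ell(k)}\geq c(k,\delta)-\e.$$
\end{main}

Nothing is assumed about the way the frequencies of $f_u$ vary with $u$. For instance, attach to each word a non-zero vector in a vector space over a fixed finite field. Theorem \ref{thm:A}, applied to affine hyperplanes in the dual space, gives a linear functional which equals $1$ along a whole line. The colouring theorem only gives a line along which a functional is constant, and the constant may be $0$.

\begin{main}\label{thm:B}
Let $k,d,s\in\NN$, and let $B\subseteq\RR^s$ be a Borel set of positive Lebesgue measure. Then there exist $n$ and $\eta>0$ such that, whenever $(\xi_u)_{u\in W_n}$ are jointly Gaussian and each $\xi_u$ is a standard Gaussian vector in $\RR^s$, there is a line $\ell$ of degree $d$ with $\PP(\xi_{\ell(1)},\dots,\xi_{\ell(k)}\in B)\geq\eta$.
\end{main}

Since the constant in Theorem \ref{thm:A} does not depend on $M$, the theorem can be applied to arbitrary measurable sets in the fibres of a skew product. This leads to the following recurrence theorem. The terms in it are explained in Sections \ref{sec:INT:VIP} and \ref{sec:INT:ext}.

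\begin{main}\label{thm:C}
Let $G$ be a countable abelian group. The class of polynomially recurrent $G$-systems is closed under factors, inverse limits, isometric extensions and affine extensions. It contains every action of $G$ by affine maps of a compact abelian group, and for these actions any positive $\eta<c(k,\mu(A))$ can be used in Definition \ref{def:PR}.
\end{main}

\subsection{Polynomial lines}\label{sec:INT:lines}

Fix $d\geq1$. For a finite set $I$, let $I^{(d)}$ be the family of non-empty subsets of $I$ with at most $d$ elements. We refer to elements of $I$ as \emph{vertices} and to elements of $I^{(d)}$ as \emph{coordinates}. A \emph{word} over a finite alphabet $K$ is a map $I^{(d)}\to K$, and $W(I,K)$ is the set of words. Unless another alphabet is named we take $K=[k]$, and we write $W(I)=W(I,K)$ and $W_n=W([n])$.

A \emph{line} $\ell$ consists of a non-empty \emph{wildcard set} $\alpha\subseteq I$ together with a letter for each coordinate not contained in $\alpha$. For $a\in K$, the word $\ell(a)$ is obtained by writing $a$ in all the coordinates contained in $\alpha$.

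\begin{question}[Bergelson]\label{q:main}
Given $k$, $d$ and $\delta>0$, is there $n$ such that for any events $(A_u)_{u\in W_n}$ of probability at least $\delta$, some line $\ell$ has $\PP(A_{\ell(1)}\cap\dots\cap A_{\ell(k)})>0$?
\end{question}

The conjecture is usually stated for a dense subset of $K^{[n]^d}$. One passes from events to a dense set by Fubini's theorem, and back by taking sections of the dense set; we will not need this equivalence. The case $k=d=2$ was singled out by Gowers \cite{Gow09} and is related to the graph-codes of Alon \cite{Alo24}. In that case de Rancourt, Dodos and Tyros \cite{dRDT26} showed that extremal line-free sets are Gowers uniform of all orders. Their result concerns Fourier analysis in the variable $u$, whereas our hypothesis concerns Fourier analysis on the probability space.

\subsection{VIP systems}\label{sec:INT:VIP}

A \emph{VIP system} of degree at most $d$ in an abelian group $G$ is a map on the finite subsets of $\NN$ of the form
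\begin{equation}\label{eq:VIP}
v(\alpha)=\sum_{e\in\alpha^{(d)}}b(e),\qquad b(e)\in G.
\end{equation}
These maps were introduced in \cite{BFM96} by means of finite differences. For the description \eqref{eq:VIP} see \cite{McC99}, or \cite[Section 2]{Kon17} for maps into tori. The basic example is $\alpha\mapsto p(\sum_{i\in\alpha}n_i)$, where $p$ is a polynomial with $p(0)=0$.

\begin{definition}\label{def:PR}
A measure preserving system $(X,\mu,(T_g)_{g\in G})$ is \emph{polynomially recurrent} if for any set $A$ with $\mu(A)>0$ and any $k\geq2$, $d\geq1$, there exist $n$ and $\eta>0$ with the following property. For any VIP systems $v_1,\dots,v_k$ of degree at most $d$, there is a non-empty $\alpha\subseteq[n]$ such that
$$\mu\big(T_{v_1(\alpha)}^{-1}A\cap\dots\cap T_{v_k(\alpha)}^{-1}A\big)\geq\eta.$$
\end{definition}

Note that $n$ and $\eta$ do not depend on the $v_j$. Thus, in such a system the polynomial multiple return times form an $\mathrm{IP}_n^*$ set, meaning that they meet the set of finite sums of any $n$ integers. Bergelson \cite[p.~41]{Ber10} asked whether the polynomial Szemer\'edi theorem always holds in this form. A positive answer to Question \ref{q:main} would imply that it does; see \cite[Appendix A]{BZ26} and the discussion in \cite[Section 5]{Far26}.

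The known IP polynomial recurrence theorems \cite{BFM96,BM00,McC05,ZK14} hold in all systems, but they place a finite generation hypothesis on the $v_j$ and give no bound on $\max\alpha$. Theorem \ref{thm:C} instead restricts the system and allows all $v_j$.

\subsection{Affine extensions}\label{sec:INT:ext}

Consider a skew product $X=Y\times Z$ with the product measure and the action
$$T_g(y,z)=(T_gy,\rho(g,y)z).$$
The extension $X\to Y$ is \emph{isometric} if $Z$ is a homogeneous space of a compact group $H$ and $\rho(g,y)\in H$. It is \emph{affine} if $Z$ is a compact abelian group and each $\rho(g,y)$ is a continuous automorphism followed by a translation. Both the automorphism and the translation may depend on $g$ and $y$.

Towers of isometric extensions give the distal systems, where recurrence comes from the colouring theorem in a well known way. The new case in Theorem \ref{thm:C} is the affine one. It includes generalised Bernoulli shifts as well as systems such as that of Ledrappier \cite{Led78}, which is mixing but not mixing of all orders.

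\subsection{Affine events vs.\ general events}\label{sec:INT:vs}

K\v{r}\'{\i}\v{z} \cite{Kri87} separated colouring from density for difference sets by means of Hamming balls, whose continuous counterparts are Gaussian half-spaces. Ellis, Ivan and Leader \cite{EIL24} did so for daisies by means of linear algebra over finite fields. Theorems \ref{thm:A} and \ref{thm:B} show that, in bounded rank, neither kind of event can give a negative answer to Question \ref{q:main}.

\begin{remark}
The value of $n$ in Theorem \ref{thm:A} depends on $M$, and this is what separates the theorem from the full conjecture. Some dependence is forced by the strength of the conclusion. Zelada \cite[Theorem A]{Zel26} constructed, for each $d$, a set $A$ of measure $\frac12$ and a VIP system $v$ of degree at most $d$ with $\mu(A\cap T_{v(\alpha)}^{-1}A)$ close to $2^{-d-1}$ for all non-empty $\alpha$. Hence for general events no lower bound can be independent of $d$. His example refutes the conjecture of Bergelson and McCutcheon that VIP systems always have returns of size $\mu(A)^2-\e$. By Theorem \ref{thm:C}, that conclusion does hold for affine actions.
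\end{remark}

\subsection*{Notation}

We write $[n]=\{1,\dots,n\}$ and $\TT=\RR/\ZZ$. Compact groups are assumed metrisable and carry the Haar probability measure, and homomorphisms between them are continuous. Measure preserving systems live on standard probability spaces. For a set $S$, we denote by $\ZZ[S]$ the free abelian group with basis $\{[x]:x\in S\}$.

\section{Polynomial words}\label{sec:WORDS}

Our proofs begin by passing to a part of the cube in which all lines look alike. This section provides the Ramsey theorem needed for that.

\subsection{Subspaces}

Let $(\gamma_j)_{j\in J}$ be disjoint non-empty subsets of $I$, called \emph{blocks}, and fix a letter for each coordinate not contained in $\bigcup_j\gamma_j$. These data define a map $\iota\colon W(J)\to W(I)$, where $\iota(u)$ carries the fixed letters and
$$\iota(u)(e)=u(\{j: e\cap\gamma_j\neq\emptyset\})\qquad\text{for }e\subseteq\textstyle\bigcup_j\gamma_j.$$
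We call $\iota$ a \emph{subspace} of dimension $\abs{J}$. If $\ell$ is a line with wildcard set $\alpha$, then $a\mapsto\iota(\ell(a))$ is a line with wildcard set $\bigcup_{j\in\alpha}\gamma_j$. Colourings of words and of lines can therefore be pulled back along $\iota$. A composition of subspaces is a subspace.

\subsection{Colouring lines}

\begin{theorem}[Bergelson--Leibman]\label{thm:PHJ}
For any $d$, $r$ and finite $K$, if $\abs{I}$ is large enough then any $r$-colouring of $W(I,K)$ is constant along some line.
\end{theorem}

In \cite{BL99} (see also \cite{Wal00}) the coordinates are the tuples in $I^d$, and a line varies on $\alpha^d$. To obtain the form above, choose for each $e\in I^{(d)}$ a tuple $t_e$ whose set of entries is $e$, and give $w\in K^{I^d}$ the colour of the word $e\mapsto w(t_e)$.

We need a version in which the lines themselves are coloured. For $d=1$ it is due to Graham and Rothschild \cite{GR71}; related partition theorems can be found in \cite{She02}. We include a proof, which processes intervals from the longest to the shortest as in \cite{She88}.

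\begin{proposition}\label{prop:lines}
For any $k,d,m,r$ there exists $n$ such that, if both the words and the lines of $W_n$ are $r$-coloured, then there is a subspace of dimension $m$ in which all words have one colour and all lines have one colour.
\end{proposition}

\begin{proof}
We may assume that $m\geq2$. It suffices to treat colourings of lines. Indeed, add to the colour of each line $\ell$ the list of colours of $\ell(1),\dots,\ell(k)$, and suppose that this list is $(c_1,\dots,c_k)$ throughout a subspace. Each word $u$ lies on a line with wildcard set $\{1\}$ and on one with wildcard set $\{2\}$, so its colour is $c_{u(\{1\})}=c_{u(\{2\})}$. Hence all the $c_a$ are equal.

Say that a colouring of lines \emph{ignores} a vertex $j$ if any two lines which have the same wildcard set $\alpha\not\ni j$, and which differ only in coordinates containing $j$, have the same colour. By the finite unions theorem \cite{GR71}, there is $N$ such that any $r$-colouring of the subsets of $[N]$ admits $m$ disjoint non-empty sets all of whose non-empty unions have the same colour.

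Split the vertices into sets $I_1,\dots,I_N$ of rapidly increasing sizes. For $j=N,N-1,\dots,1$ in turn, we pass to a subspace in which $I_j$ is replaced by a single new vertex $j^*$, which is ignored. Before the step with index $j$, the vertex set is $J\cup I_j$, where
$$J=I_1\cup\dots\cup I_{j-1}\cup\{(j+1)^*,\dots,N^*\}.$$
Let $K'$ be the set of maps from the power set of $J$ to $K$. A word $w\in W(I_j,K')$ assigns the letter $w(e\cap I_j)(e\cap J)$ to each coordinate $e$ which meets $I_j$. In this way $w$ extends every line of $W(J)$ to a line of $W(J\cup I_j)$ with the same wildcard set, and so induces a colouring of the lines of $W(J)$. Regard this induced colouring as the colour of $w$. The number of colours and the size of $K'$ do not depend on $\abs{I_j}$. So if $I_j$ was chosen large enough, Theorem \ref{thm:PHJ} gives a line $\lambda$ of $W(I_j,K')$, with wildcard set $\gamma$, along which the colour is constant.

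Take the subspace $\iota\colon W(J\cup\{j^*\})\to W(J\cup I_j)$ whose blocks are the singletons of $J$ and $\gamma$, and whose fixed letters are assigned by $\lambda$. For any $u$, the letters of $\iota(u)$ in the coordinates meeting $I_j$ are those assigned by $\lambda(b)$, where $b\in K'$ satisfies $b(e)=u(e\cup\{j^*\})$ for $\abs{e}<d$. Hence the pulled back colouring ignores $j^*$. It continues to ignore $i^*$ for $i>j$, because the block of $i^*$ is $\{i^*\}$.

We end with a colouring of the lines of $W_N$ which ignores every vertex. Each coordinate not contained in $\alpha$ has a vertex outside $\alpha$, so the colour of a line now depends only on its wildcard set. It remains to use the sets given by the finite unions theorem as blocks.
\end{proof}

\section{Basic results}\label{sec:BASIC}

\subsection{Linear case}

The constant in Theorem \ref{thm:A} is the one which governs linear patterns. Define $c(k,\delta)$ as the infimum of
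\begin{equation}\label{eq:lin}
\int_\Omega\int_Z\prod_{a=1}^kF(z+\Phi_a(x))\,dz\,dx
\end{equation}
over all compact abelian groups $\Omega$ and $Z$, homomorphisms $\Phi_a\colon\Omega\to Z$, and measurable $F\colon Z\to[0,1]$ with $\int F\geq\delta$. The next lemma is a standard averaging consequence of the density Hales--Jewett theorem.

\begin{lemma}\label{lem:linear}
We have $c(k,\delta)>0$ and $c(2,\delta)=\delta^2$.
\end{lemma}

\begin{proof}
By \cite{FK91} there is $N$ such that each subset of $[k]^N$ of density at least $\delta/4$ contains a line of degree $1$. The set $B=\{F\geq\delta/2\}$ has measure at least $\delta/2$. Choose $z\in Z$ and $x_1,\dots,x_N\in\Omega$ uniformly and independently, and put
$$D=\Big\{w\in[k]^N: z+\sum_{i}\Phi_{w_i}(x_i)\in B\Big\}.$$
The expected density of $D$ is at least $\delta/2$, so $D$ contains a line with probability at least $\delta/4$. Some fixed line, with wildcard set $\alpha$, is thus contained in $D$ with probability at least $\frac\delta4(k+1)^{-N}$. Its words correspond to the points $z'+\Phi_a(x')$, where $x'=\sum_{i\in\alpha}x_i$ and $z'$ are independent and uniform. So \eqref{eq:lin} is at least $(\delta/2)^k\frac\delta4(k+1)^{-N}$.

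For $k=2$, \eqref{eq:lin} is the squared $L^2$ norm of the average of $F$ over the cosets of $(\Phi_2-\Phi_1)(\Omega)$. This is at least $\delta^2$, with equality for $F=\delta$.
\end{proof}

\subsection{Linear relations}

Let $X_u$ be non-zero vectors over a finite field, let $\omega$ be a uniformly random functional on their span, and put $A_u=\{\omega(X_u)=1\}$. The events along a line $\ell$ have empty intersection precisely when there is a relation $\sum_ar_aX_{\ell(a)}=0$ with $\sum_ar_a\neq0$. One cannot hope to find a line with no relations at all, even when the events are pairwise independent.

\begin{example}\label{ex:det}
Take $d=2$ and identify the alphabet with $\FF_3$. Let $\Xi$ be an $n\times n$ matrix of indeterminates, and put
$$X_u=\det(\Xi+U)\in\FF_3[\Xi],\qquad U_{ij}=u(\{i,j\}).$$
All $X_u$ have the same part of degree $n$, and the part of degree $n-1$ determines $U$. So no two are proportional, and the events $A_u$ are pairwise independent. Along a line, $U$ changes by multiples of a matrix of rank one, so $a\mapsto X_{\ell(a)}$ is affine. Hence $\sum_aX_{\ell(a)}=0$ on every line. The coefficients add up to $0$ in $\FF_3$, and the three events meet with probability $1/9$.
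\end{example}

We will show that the coefficients of a relation which holds on all lines must always add up to $0$. The reason is already visible in the smallest case.

\begin{example}\label{ex:triangle}
Take $d=1$ and $k=n=2$. Give the sign $+$ to the lines $(11,12)$ and $(12,22)$, and the sign $-$ to the line $(11,22)$. The signed sum of the first words is $[11]+[12]-[11]=[12]$, and that of the second words is $[12]+[22]-[22]=[12]$. If $r_1X_{\ell(1)}+r_2X_{\ell(2)}=0$ on all three lines, then $(r_1+r_2)X_{12}=0$.
\end{example}

\section{Main results}\label{sec:MAIN}

\subsection{Reduction to a signed problem}

We deduce all three theorems from the following extension of Example \ref{ex:triangle}, which is proved in Section \ref{sec:MOD}.

\begin{proposition}\label{prop:signed}
For any $k$ and $d$ there exist $m$, a word $w\in W_m$, lines $\ell_1,\dots,\ell_C$ of $W_m$ and signs $\epsilon_1,\dots,\epsilon_C\in\{\pm1\}$ such that in $\ZZ[W_m]$,
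\begin{equation}\label{eq:signed}
\sum_{i=1}^C\epsilon_i[\ell_i(a)]=[w]\qquad\text{for every }a\in[k].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Proposition \ref{prop:signed}]
Put $\theta=\e/4k$ and $s=\lceil M^2/\theta^2\rceil$.

\begin{step}[Finitely many shapes]
We use Maurey's sampling argument \cite{Pis81}. Fix $u$, and draw $s$ characters independently, choosing $\chi$ with probability $|\hat f_u(\chi)|/\norm{f_u}_A$. Multiply each by $\norm{f_u}_A\hat f_u(\chi)/|\hat f_u(\chi)|$ and take the average. The result has expectation $f_u$, and its expected squared $L^2$ distance from $f_u$ is at most $M^2/s\leq\theta^2$. Fix an outcome where the distance is at most $\theta$, and let $\Phi_u\colon\Omega\to\TT^s$ be the homomorphism given by the chosen characters.

Taking the real part and truncating to $[0,1]$, we obtain $F_u\colon\TT^s\to[0,1]$ with $\norm{f_u-F_u\circ\Phi_u}_1\leq\theta$ and with Lipschitz constant bounded in terms of $M$. By the theorems of Arzel\`a--Ascoli and Fej\'er, there is a finite set $\cP$ of trigonometric polynomials $\TT^s\to[0,1]$, depending only on $M$ and $\theta$, such that each $F_u$ is uniformly within $\theta$ of some $P_u\in\cP$. Thus
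\begin{equation}\label{eq:approx}
\norm{f_u-P_u\circ\Phi_u}_1\leq2\theta.
\end{equation}
Let $R\subseteq\ZZ^s$ consist of $0$ and the frequencies of members of $\cP$, and let $R'\supseteq R$ be the $k$-fold sumset of $R$.
\end{step}

\begin{step}[Relations]
Colour a word $u$ by $P_u$ together with the set $\{r\in R':r\cdot\Phi_u=0\}$. Colour a line $\ell$ by the set
$$\Big\{(r_a)_a\in R^k:\sum_ar_a\cdot\Phi_{\ell(a)}=0\Big\}.$$
The number of colours depends only on $k$, $M$ and $\e$. Let $m$ be as in Proposition \ref{prop:signed}. By Proposition \ref{prop:lines}, for suitable $n$ we may pass to a subspace $W_m$ in which all words have the colour $(P,R_0)$ and all lines have the colour $\cR$. If $(r_a)_a\in\cR$, then \eqref{eq:signed} gives
$$\Big(\sum_ar_a\Big)\cdot\Phi_w=\sum_{i=1}^C\epsilon_i\sum_ar_a\cdot\Phi_{\ell_i(a)}=0.$$
Therefore,
\begin{equation}\label{eq:sumzero}
\sum_ar_a\in R_0\qquad\text{for all }(r_a)_a\in\cR.
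\end{equation}
\end{step}

\begin{step}[Comparison with a linear pattern]
Let $Z\leq\TT^s$ be the annihilator of $R_0$. It contains $\Phi_u(\Omega)$ for all $u\in W_m$, so an element of $R'$ annihilates $Z$ if and only if it lies in $R_0$. In particular,
$$\int_ZP=\int_\Omega P\circ\Phi_u\geq\delta-2\theta.$$
Take any line $\ell$ of $W_m$. Expanding $P$ and using \eqref{eq:sumzero}, we find
$$\int_\Omega\int_Z\prod_aP(z+\Phi_{\ell(a)}(x))\,dz\,dx=\sum_{(r_a)\in\cR}\prod_a\hat P(r_a)=\int_\Omega\prod_aP(\Phi_{\ell(a)}(x))\,dx.$$
There is $F\colon Z\to[0,1]$ with $\int F\geq\delta$ and $\norm{F-P}_{L^1(Z)}\leq2\theta$. Each point $z+\Phi_{\ell(a)}(x)$ is uniform on $Z$, so the left side is at least $c(k,\delta)-2k\theta$. By \eqref{eq:approx}, the right side is within $2k\theta$ of $\int\prod_af_{\ell(a)}$.
\end{step}

Hence $\int\prod_af_{\ell(a)}\geq c(k,\delta)-\e$, and Lemma \ref{lem:linear} completes the proof.
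\end{proof}

\subsection{Gaussian events}

Because \eqref{eq:signed} has a bounded number of terms, it also controls relations which hold only approximately.

\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Proposition \ref{prop:signed}]
Let $\mathcal K$ be the compact set of covariance matrices of $k$-tuples of standard Gaussian vectors in $\RR^s$. For $\Sigma\in\mathcal K$, let $p(\Sigma)$ be the probability that all $k$ components of a centred Gaussian tuple with covariance $\Sigma$ lie in $B$. The function $p$ is continuous. Indeed, the marginals are fixed, so replacing $1_B$ by a nearby continuous $[0,1]$-valued function in $L^1$ approximates $p$ uniformly.

Suppose that the theorem fails. For each $j$, colour lines according to a finite partition of $\mathcal K$ into sets of diameter at most $1/j$, and apply Proposition \ref{prop:lines}. This gives a Gaussian family on $W_m$ in which the covariance matrices of all lines are within $1/j$ of each other and have $p<1/j$. Along a subsequence they all converge to one matrix $\Sigma$, and $p(\Sigma)=0$.

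For $r=(r_a)_a\in(\RR^s)^k$, identity \eqref{eq:signed} gives, in each of these families,
$$\Big|\sum_ar_a\Big|=\Big\|\sum_ar_a\cdot\xi_w\Big\|_2\leq\sum_{i=1}^C\Big\|\sum_ar_a\cdot\xi_{\ell_i(a)}\Big\|_2.$$
In the limit we get $r^{\mathrm T}\Sigma r\geq C^{-2}\abs{\sum_ar_a}^2$. It follows that a Gaussian tuple with covariance $\Sigma$ can be written as $(\zeta/C+\zeta_a)_a$, where $\zeta$ is standard and $(\zeta_a)_a$ is a centred Gaussian tuple independent of $\zeta$. The function
$$(z_a)_a\mapsto\PP(\zeta/C+z_a\in B\text{ for all }a)$$
is continuous, by continuity of translation in $L^1$, and it is positive at $0$. A centred Gaussian tuple lies in any neighbourhood of $0$ with positive probability. So $p(\Sigma)>0$, a contradiction.
\end{proof}

\subsection{Extensions}

We first record what happens in a single fibre.

\begin{lemma}\label{lem:fibre}
Let $H$ be either the group of invertible affine maps of a compact abelian group $Z$, or a compact group acting on a homogeneous space $Z$. Let $\nu$ be the invariant probability measure on $Z$, let $\nu(A_0)>0$, and fix $k$ and $d$. Then there exist $m$ and $\eta_0>0$ such that for any family $(h_u)_{u\in W_m}$ in $H$, some line $\ell$ satisfies
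$$\nu\Big(\bigcap_ah_{\ell(a)}^{-1}A_0\Big)\geq\eta_0.$$
In the affine case, $\eta_0$ may be any positive number less than $c(k,\nu(A_0))$.
\end{lemma}

\begin{proof}
In the affine case, let $f$ be the convolution of $1_{A_0}$ with the normalised indicator of a small neighbourhood of $0$. Then $0\leq f\leq1$, $\int f=\nu(A_0)$, and $\norm{f-1_{A_0}}_1$ is as small as we like. Being a convolution of two functions in $L^2$, $f$ has $\norm{f}_A<\infty$. An affine map permutes the Fourier coefficients up to factors of modulus $1$, so $\norm{f\circ h_u}_A=\norm{f}_A$. Now apply Theorem \ref{thm:A} to $f_u=f\circ h_u$.

In the compact case, $\{1_{A_0}\circ h:h\in H\}$ is compact in $L^1$. Partition it into finitely many sets of diameter at most $\nu(A_0)/2k$. Theorem \ref{thm:PHJ} then gives the claim with $\eta_0=\nu(A_0)/2$.
\end{proof}

The passage from fibres to systems follows the scheme of Furstenberg \cite{Fur81}.

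\begin{proof}[Proof of Theorem \ref{thm:C}]
Throughout, $v_a(\alpha)=\sum_{e\in\alpha^{(d)}}b_a(e)$ for $a\in[k]$.

\emph{Affine actions.} For $u\in W_m$ put $g(u)=\sum_eb_{u(e)}(e)$. If $\ell$ has wildcard set $\alpha$, then $g(\ell(a))-v_a(\alpha)$ does not depend on $a$. So the last assertion of the theorem is Lemma \ref{lem:fibre} with $h_u=T_{g(u)}$.

\emph{Factors and inverse limits.} The case of factors is immediate. Suppose that $X$ is generated by an increasing sequence of polynomially recurrent factors $X_i$, and that $\mu(A)>0$. By martingale convergence, for some $i$ the set $B=\{\mathbb E(1_A\mid X_i)>1-1/2k\}$ has positive measure. For any $g_1,\dots,g_k\in G$ we have $\mu(\bigcap_aT_{g_a}^{-1}A)\geq\frac12\mu(\bigcap_aT_{g_a}^{-1}B)$, which suffices.

\emph{Extensions.} Let $X=Y\times Z$ be an affine or isometric extension of a polynomially recurrent system $Y$. Let $\mu(A)>0$, and denote by $A_y\subseteq Z$ the fibres of $A$. The measure algebra of $Z$ is separable, so the support of the distribution of $A_y$ contains a set $A_0$ with $\nu(A_0)>0$. Take $m$ and $\eta_0$ from Lemma \ref{lem:fibre}. The set
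$$B=\{y:\nu(A_y\triangle A_0)<\eta_0/2k\}$$
has positive measure. Let $n$ and $\eta_1$ be given by Definition \ref{def:PR} for $B$ and for $\abs{W_m}$ VIP systems of degree at most $d$. None of these choices depends on $v_1,\dots,v_k$.

Identify $[mn]$ with $[m]\times[n]$, and let $\pi$ be the projection to $[m]$. For $u\in W_m$ and $\gamma\subseteq[n]$, put
$$p_u(\gamma)=\sum_{e\in([m]\times\gamma)^{(d)}}b_{u(\pi(e))}(e).$$
Grouping the terms by the projection of $e$ to $[n]$, we see that $p_u$ is the restriction of a VIP system of degree at most $d$. So there is a non-empty $\gamma\subseteq[n]$ such that, with $g_u=p_u(\gamma)$, the set $B'=\bigcap_uT_{g_u}^{-1}B$ has measure at least $\eta_1$.

For $y\in B'$, the fibre of $T_{g_u}^{-1}A$ over $y$ differs from $\rho(g_u,y)^{-1}A_0$ by a set of measure less than $\eta_0/2k$. By Lemma \ref{lem:fibre}, for some line $\ell$ the fibre of $\bigcap_aT_{g_{\ell(a)}}^{-1}A$ over $y$ has measure at least $\eta_0/2$. Sum over the lines of $W_m$, of which there are $L$, say, and integrate over $B'$. We obtain one line $\ell$ with
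$$\mu\Big(\bigcap_aT_{g_{\ell(a)}}^{-1}A\Big)\geq\frac{\eta_0\eta_1}{2L}.$$
If $\beta$ is its wildcard set, then $g_{\ell(a)}-v_a(\beta\times\gamma)$ does not depend on $a$. Thus $\alpha=\beta\times\gamma\subseteq[mn]$ has the property required in Definition \ref{def:PR}.
\end{proof}

\section{Model problem}\label{sec:MOD}

It remains to prove Proposition \ref{prop:signed}. For a finite set $I$, let $\cL(I)$ be the subgroup of $\ZZ[K\times W(I)]$ generated by the elements $\sum_a[a,\ell(a)]$, where $\ell$ is a line. For a word $w$, put $\Delta_w=\sum_a[a,w]$. Our task is to find $I$ and $w$ with $\Delta_w\in\cL(I)$.

One may view $\Delta_w$ as a line with an empty wildcard set. We will treat the wildcard set as a variable and take repeated differences in it. This preserves membership in $\cL$ for non-empty wildcard sets, while at the empty set it leaves a single term $\pm\Delta_w$ modulo $\cL$. After finitely many differences everything cancels. The argument for termination is a form of Bergelson's PET induction \cite{Ber87}.

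\subsection{Types}

A \emph{type} over a finite set $J$ is a map $\tau$ which assigns a letter to each pair $(e,t)$ with $e\subseteq J$, $t\geq0$ and $1\leq\abs{e}+t\leq d$. For a finite set $\alpha$ disjoint from $J$, define the word $\tau[\alpha]\in W(J\cup\alpha)$ by
$$\tau[\alpha](e)=\tau(e\cap J,\abs{e\cap\alpha}).$$
An \emph{expression} over $J$ is a finite list $S$ of triples $(\epsilon,a,\tau)$, each consisting of a sign, a letter and a type. Its value at $\alpha$ is
$$S[\alpha]=\sum_{(\epsilon,a,\tau)\in S}\epsilon\,\big[a,\tau[\alpha]\big]\in\ZZ[K\times W(J\cup\alpha)].$$
We call $S$ \emph{admissible} if
\begin{enumerate}
\item $S[\alpha]\in\cL(J\cup\alpha)$ for every non-empty $\alpha$ disjoint from $J$, and
\item $S[\emptyset]\in\pm\Delta_w+\cL(J)$ for some $w\in W(J)$.
\end{enumerate}
Over $J=\emptyset$, let $S_0$ consist of the triples $(1,a,\tau_a)$ for $a\in K$, where $\tau_a$ is constantly $a$. It is admissible: for $\alpha\neq\emptyset$ the constant words form a line of $W(\alpha)$, and $S_0[\emptyset]=\Delta_w$ for the unique word $w\in W(\emptyset)$.

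\subsection{Differences}

Let $\sigma$ be a type over $J$, and let $h\notin J$ be a new vertex. Each type $\tau$ over $J$ has two extensions $\tau^+$ and $\tau^\sigma$ to $J\cup\{h\}$, given for $e\subseteq J$ by
\begin{align*}
\tau^+(e,t)&=\tau(e,t),&\tau^+(e\cup\{h\},t)&=\tau(e,t+1),\\
\tau^\sigma(e,t)&=\tau(e,t),&\tau^\sigma(e\cup\{h\},t)&=\sigma(e,t+1).
\end{align*}
For $1\leq t\leq d+1$, write $\tau\sim_t\tau'$ if the two types agree at all pairs $(e,t')$ with $t'\geq t$. These equivalence relations become coarser as $t$ grows, and $\sim_{d+1}$ has only one class. If $\tau\sim_1\sigma$, then $\tau^+=\tau^\sigma$.

Define the expression $\partial_\sigma S$ over $J\cup\{h\}$ as follows. Delete from $S$ all triples with $\tau\sim_1\sigma$, and replace each remaining triple $(\epsilon,a,\tau)$ by the two triples $(\epsilon,a,\tau^+)$ and $(-\epsilon,a,\tau^\sigma)$.

\begin{claim}\label{claim:adm}
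If $S$ is admissible, then so is $\partial_\sigma S$.
\end{claim}

\begin{proof}
Let $\alpha$ be disjoint from $J\cup\{h\}$, and possibly empty. Let $E\colon W(J\cup\alpha)\to W(J\cup\{h\}\cup\alpha)$ be the map which fills the coordinates containing $h$ with the letters of $\sigma[\alpha\cup\{h\}]$. It takes lines to lines. So its linear extension maps $\cL(J\cup\alpha)$ into $\cL(J\cup\{h\}\cup\alpha)$, and it maps $\Delta_w$ to $\Delta_{E(w)}$.

By definition, $\tau^+[\alpha]=\tau[\alpha\cup\{h\}]$ and $\tau^\sigma[\alpha]=E(\tau[\alpha])$. The deleted triples would have contributed $0$, so
$$(\partial_\sigma S)[\alpha]=S[\alpha\cup\{h\}]-E(S[\alpha]).$$
The first term on the right always lies in $\cL(J\cup\{h\}\cup\alpha)$. So does the second when $\alpha\neq\emptyset$. When $\alpha=\emptyset$, the second lies in $\pm\Delta_{E(w)}+\cL(J\cup\{h\})$.
\end{proof}

For $1\leq t\leq d$, say that $\tau$ is at \emph{distance} $t$ from $\sigma$ if $\tau\sim_{t+1}\sigma$ and $\tau\not\sim_t\sigma$. Let $N_t$ be the number of $\sim_t$-classes among the types which occur in $S$ and are at distance $t$ from $\sigma$. The \emph{weight} of the pair $(S,\sigma)$ is $(N_d,\dots,N_1)$, and we order weights lexicographically.

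\begin{claim}\label{claim:weight}
If $\partial_\sigma S$ is not empty, then there is a type $\sigma'$ over $J\cup\{h\}$ such that $(\partial_\sigma S,\sigma')$ has smaller weight than $(S,\sigma)$.
\end{claim}

\begin{proof}
Put $\sigma_0=\sigma^\sigma$. Two facts follow directly from the definitions. First, $\tau_1^\sigma\sim_t\tau_2^\sigma$ if and only if $\tau_1\sim_t\tau_2$. Second, if $\tau\sim_{t+1}\sigma$, then $\tau^+\sim_t\tau^\sigma$.

Thus, if $\tau$ is at distance $t$ from $\sigma$, then $\tau^+$ and $\tau^\sigma$ lie in a single $\sim_t$-class at distance $t$ from $\sigma_0$. This class determines, and is determined by, the $\sim_t$-class of $\tau$. It follows that $(\partial_\sigma S,\sigma_0)$ has the same weight as $(S,\sigma)$, and that no type in $\partial_\sigma S$ is $\sim_1$-equivalent to $\sigma_0$.

Let $\sigma'$ be a type in $\partial_\sigma S$ whose distance $t$ from $\sigma_0$ is least. Since $\sigma'\sim_{t+1}\sigma_0$, replacing $\sigma_0$ by $\sigma'$ does not change $N_{t'}$ for $t'>t$. By minimality of $t$, the types in $\partial_\sigma S$ which are $\sim_{t+1}$-equivalent to $\sigma'$ are exactly those at distance $t$ from $\sigma_0$. Among them, the ones at distance $t$ from $\sigma'$ are those outside the $\sim_t$-class of $\sigma'$. So $N_t$ decreases by $1$.
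\end{proof}

\subsection{Final step}

Start with $S_0$ and any type over $\emptyset$, and repeatedly replace $(S,\sigma)$ by $(\partial_\sigma S,\sigma')$. The weights are well ordered, so by Claim \ref{claim:weight} we reach the empty expression over some finite set $J$. By Claim \ref{claim:adm} it is admissible. Its value at $\emptyset$ is $0$, so $\Delta_w\in\cL(J)$ for some $w\in W(J)$. Identify $J$ with $[m]$ and write
$$\sum_a[a,w]=\sum_{i=1}^C\epsilon_i\sum_a[a,\ell_i(a)].$$
Comparing the terms with first entry $a$ gives \eqref{eq:signed}. This proves Proposition \ref{prop:signed}, and with it Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\end{document}
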